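\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\paren}[1]{\left( #1 \right)}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\vspace{5pt}\noindent\textbf{Step #1:}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
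\DeclareMathOperator{\In}{In}

\title{Sharp separators for sphere intersection graphs in every dimension and density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that an intersection graph of $n$ spheres in $\R^d$ with $m$ edges has a balanced separator of size $O(\sqrt{\min\{d,\log(2+m/n)\}}\,m^{1/d}n^{1-2/d})$, with an absolute implied constant. This improves bounds of Fox and Tidor and of Spalding-Jamieson and Stock. For all $d\geq2$ and $m\geq n$, the minimum of this bound and $n$ is optimal up to an absolute constant factor. With the same precision, we determine how many vertices must be deleted to leave components of size at most $n/k$, for every $k$. The upper bounds extend to fat convex bodies and their boundaries.
\end{abstract}

\maketitle

\section{Introduction}

A set $X$ of vertices in an $n$-vertex graph $G$ is a \emph{$c$-balanced separator} if no component of $G-X$ has more than $cn$ vertices. When $c=2/3$ it is simply called a \emph{balanced separator}. The theorem of Lipton and Tarjan \cite{LT79} provides balanced separators of size $O(\sqrt n)$ in planar graphs. Planar graphs are the contact graphs of disks, and Miller, Teng, Thurston, and Vavasis \cite{MTTV97} extended the theorem to balls in $\R^d$. If a family of $n$ balls has \emph{ply} $p$, meaning that no point lies in more than $p$ of them, then its intersection graph has a balanced separator of size $O(dp^{1/d}n^{1-1/d})$. Throughout this paper $d\geq2$, and the constants hidden by $O$, $\Omega$, and $\Theta$ are absolute. In particular they do not depend on $d$.

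Spheres are harder to handle than balls because they can be nested without meeting. Davies, Georgakopoulos, Hatzel, and McCarty \cite{DGHM25} found strongly sublinear separators in $K_{t,t}$-free sphere intersection graphs. Fox and Tidor \cite{FT26} then obtained balanced separators of size at most $C_dm^{1/d}n^{1-2/d}$ for all intersection graphs of $n$ spheres in $\R^d$ with $m$ edges. This has the right order for fixed $d$, but their $C_d$ is exponential in $d$. Very recently, Spalding-Jamieson and Stock \cite{SS26} reduced it to $O(\sqrt d)$. For each $d$ they also gave arbitrarily large graphs for which the factor $\sqrt d$ is needed.

We prove a stronger bound, which shows that the factor $\sqrt d$ is needed only when the average degree is exponential in $d$. For $x\geq0$ write
\[L(x)=\min\{d,\log_2(2+x)\}.\]

\begin{theorem}
\label{thm:balanced}
If $G$ is the intersection graph of $n\geq 2$ spheres in $\R^d$ and has $m$ edges, then $G$ has a balanced separator of size $O\big(\sqrt{L(m/n)}\,m^{1/d}n^{1-2/d}\big)$.
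\end{theorem}

For example, if $m=O(n)$ then there is a balanced separator of size $O(n^{1-1/d})$, with no factor depending on the dimension. The closest earlier result of this kind is due to Spalding-Jamieson \cite{SJ25}. For \emph{balls} of ply $p$ whose intersection graph has \emph{maximum} degree $\Delta$, he obtained balanced separators of size $O(\sqrt{L(\Delta)}\,p^{1/d}n^{1-1/d})$. The factor $\sqrt{\log\Delta}$ also appears in Cheeger inequalities for vertex expansion \cite{JPV23,KLT22}. There, as here, it comes from a maximum of Gaussian variables indexed by a neighborhood.

Theorem~\ref{thm:balanced} is the case $k=3/2$ of a bound for $(1/k)$-balanced separators, and we show that this bound is sharp in all four parameters at once. Let $s_d(n,m,k)$ be the least $s$ such that every intersection graph of $n$ spheres in $\R^d$ with at most $m$ edges has a $(1/k)$-balanced separator of size at most $s$.

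\begin{theorem}
\label{thm:main}
For all integers $d\geq2$ and $m\geq n\geq2$ and all real $k\in[3/2,n]$,
\[s_d(n,m,k)=\Theta\paren{\min\left\{n,\ \sqrt{L(k)\,L(m/n)}\;(km)^{1/d}n^{1-2/d}\right\}}.\]
\end{theorem}

The upper bound is stronger than what repeated bisection gives. Iterating the theorem of \cite{SS26} produces the factor $\sqrt d\,L(k)$ in place of $\sqrt{L(k)L(m/n)}$, and this can be larger by a factor of order $d$.

In Section~\ref{sec:partitions} we construct a random partition adapted to a weighted point set. It replaces the single random sphere used in \cite{MTTV97,FT26,SS26}. In Section~\ref{sec:upper} we use it to prove the upper bounds, in a form that depends on the degree sequence, allows vertex weights, and applies to any mixture of fat convex bodies and their boundaries. Unlike \cite{FT26,SS26}, we do not study running times. The lower bound occupies the last two sections. Section~\ref{sec:iso} proves a robust isoperimetric inequality on the sphere, and Section~\ref{sec:lower} transfers it to a random construction whose average degree can be as small as a constant.

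\section{Random partitions of point sets}
\label{sec:partitions}

A partition \emph{splits} a set $U$ if $U$ is not contained in a single part. We write $B(x,r)$ for the closed ball with center $x$ and radius $r$. We begin with a partition at a single scale. It is obtained by applying correlated sampling \cite{KT02} to Gaussian densities, and is a relative of the ball partition of \cite{CCGGP98}. The estimate for the volume of a union in the proof is the inequality for the Wills functional; see \cite{Vit96}.

\begin{lemma}
\label{lem:gauss}
Every finite set $P\subset\R^d$ has a random partition with the following properties.
\begin{enumerate}[(i)]
\item Any $x,y\in P$ lie in the same part with probability at most $e^{-\|x-y\|^2/8}$.
\item If $x\in U\subseteq P\cap B(x,r)$, then $U$ is split with probability $O(r\sqrt{L(|U|)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi$ be the standard Gaussian density on $\R^d$, and let $K_x=\{(z,h):0\leq h\leq\varphi(z-x)\}$, a set of volume 1. Sample a sequence of independent uniform points from $\bigcup_{x\in P}K_x$. Label each $x$ by the first sample that lies in $K_x$, and partition $P$ according to the labels. A set $U$ is not split with probability
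\[\vol\Big(\bigcap_{u\in U}K_u\Big)\Big/\vol\Big(\bigcup_{u\in U}K_u\Big).\]
For $U=\{x,y\}$ this is at most $\int\sqrt{\varphi(z-x)\varphi(z-y)}\,\mathrm dz=e^{-\|x-y\|^2/8}$, which proves (i).

For (ii), take $x=0$. Let $g$ be a standard Gaussian vector and let $w=\E\max_{u\in U}\langle g,u\rangle$. Then $w\leq r\min\{\sqrt d,\sqrt{2\ln|U|}\}$. By Jensen's inequality,
\[\vol\Big(\bigcap_{u\in U}K_u\Big)=\E\exp\paren{\min_{u\in U}\paren{\langle g,u\rangle-\|u\|^2/2}}\geq e^{-w-r^2/2}.\]
Gaussian concentration \cite{Led01} gives $\E e^{f(g)}\leq e^{\E f(g)+r^2/2}$ for every $r$-Lipschitz function $f$. Hence
\[\vol\Big(\bigcup_{u\in U}K_u\Big)\leq\E\exp\paren{\max_{u\in U}\langle g,u\rangle}\leq e^{w+r^2/2}.\]
So $U$ is split with probability at most $\min\{1,2w+r^2\}\leq 2w+r$.
\end{proof}

A convex body is \emph{$\alpha$-fat} if, for some $r>0$, it contains a ball of radius $r$ and lies in a ball of radius $\alpha r$. We next let the scale of the partition vary with the local density of the points, as in measured descent \cite{KLMN05}. The cost is recorded by a conformal metric of bounded volume, in the spirit of \cite{Kor93,Lee18}. What matters for us is that factors exponential in $d$ occur only in the volume bound (c), where they will disappear under a $d$-th root.

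\begin{proposition}
\label{prop:partition}
There is an absolute constant $C\geq1$ such that the following holds. Let $0<\eps\leq1/2$. Let $\mu$ be a measure on a finite set $P\subset\R^d$ with $\eps\leq\mu(P)\leq1$ and $\mu(x)<\eps$ for all $x\in P$. Then there are a pseudometric $\delta\leq1$ on $\R^d$ and a random partition $\cP$ of $P$ such that:
\begin{enumerate}[(a)]
\item $\E\sum_{A\in\cP}\mu(A)^2\leq2\eps$;
\item each $U\subseteq P$ is split with probability $O\big(\sqrt{\ln(1/\eps)L(|U|)}\,\diam_\delta U\big)$;
\item pairwise disjoint $\alpha$-fat convex bodies $D_1,D_2,\ldots$ satisfy $\sum_i(\diam_\delta D_i)^d\leq C^d\alpha^{d-1}\eps^{-2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $x\in\R^d$, let $R(x)$ be the least $r$ with $\mu(B(x,r))\geq\eps$. The function $R$ is positive and 1-Lipschitz. Put $t(x)=\ln R(x)$. Let $T$ consist of the quantiles $\min\{s:\mu(\{t\leq s\})\geq j\eps\}$ for integers $1\leq j\leq\mu(P)/\eps$. Then $|T|\leq1/\eps$, and $\mu(t^{-1}(I))<\eps$ for every interval $I$ disjoint from $T$. Let $T_a$ be the closed $a$-neighborhood of $T$ in $\R$, and let $\Omega_a=t^{-1}(T_a)$. Define
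\[\delta(x,y)=\min\left\{1,\ \inf_\gamma\int_\gamma\frac{\mathbf 1_{\Omega_2}}{R}\right\},\]
where $\gamma$ ranges over polygonal paths from $x$ to $y$ and the integral is with respect to arc length.

To define $\cP$, choose $\xi\in[0,1]$ uniformly and cut $\R$ into half-open intervals at the points of $(\xi+\Z)\cap T_1$. Call an interval \emph{thick} if it meets $T$, and \emph{thin} otherwise. Every thick interval has the form $[a,a+1)$ and lies in $T_1$. For each thin interval $I$, make $P\cap t^{-1}(I)$ a single part. For each thick interval $I=[a,a+1)$, partition $P\cap t^{-1}(I)$ by applying Lemma~\ref{lem:gauss} to its dilate by the factor $\lambda e^{-a}$, where $\lambda=\sqrt{8\ln(1/\eps)}$.

\emph{Proof of (a).} Fix $x\in P$ and $\xi$. If $t(x)$ lies in a thin interval, then the part of $x$ has measure less than $\eps$. Suppose it lies in a thick interval $[a,a+1)$. The points $y$ with $\|x-y\|<R(x)$ have total measure less than $\eps$. Every other point has $\|x-y\|\geq e^a$, so it joins the part of $x$ with probability at most $e^{-\lambda^2/8}=\eps$. Thus the part of $x$ has expected measure at most $2\eps$. Now sum over $x$ with weights $\mu(x)$.

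\emph{Proof of (b).} We may assume that $\rho=\diam_\delta U<1$. Along any path $\gamma$, the variation of $t$ is at most $\int_\gamma1/R$. If $U$ misses $\Omega_1$, it follows that $t(U)$ lies in one component of $\R\setminus T_1$, since the components of $T_1$ have length at least 2. Then $t(U)$ lies in a single thin interval and $U$ is not split.

Otherwise take $x\in U\cap\Omega_1$. A path from $x$ with weighted length $\ell<1$ cannot leave $\Omega_2$. So $|t-t(x)|\leq\ell$ along it, and its Euclidean length is at most $e\ell R(x)$. Therefore every $y\in U$ satisfies
\[|t(y)-t(x)|\leq\rho\qquad\text{and}\qquad\|y-x\|\leq e\rho R(x).\]
The probability that $t(U)$ meets two intervals is thus at most $2\rho$. If $t(U)$ lies in one thick interval $[a,a+1)$, then $R(x)\leq e^{a+1}$, and Lemma~\ref{lem:gauss}(ii) applies with $r=e^2\lambda\rho$. This proves (b).

\emph{Proof of (c).} Write $\tau_d$ for the volume of the unit ball of $\R^d$. Fix $s\in T$, and choose a maximal subset of $\{|t-s|\leq3\}$ with pairwise distances greater than $2e^{s+3}$. The balls $B(x,R(x))$ around the chosen points are disjoint, so there are at most $1/\eps$ of them. Hence $\{|t-s|\leq3\}$ has volume at most $\eps^{-1}\tau_d(2e^{s+3})^d$. On this set $R\geq e^{s-3}$, so summing over $s$ gives
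\begin{equation}
\label{eq:volume}
\int_{\Omega_3}R^{-d}\leq\eps^{-2}\tau_d(2e^6)^d.
\end{equation}

Now let $D$ be an $\alpha$-fat convex body with $\rho=\diam_\delta D>0$. By convexity $D$ contains a point $x\in\Omega_2$. Its Euclidean diameter is at least $\ell=\rho R(x)/2$. Indeed, otherwise $R\geq R(x)/2$ on $D$, and using straight segments would give $\diam_\delta D<\rho$. Shrink $D$ towards $x$ to obtain a homothetic copy $D'\subseteq D$ of diameter $\ell$. On $D'$ we have $R(x)/2\leq R\leq3R(x)/2$, so $D'\subseteq\Omega_3$. The body $D'$ contains a ball of radius $\ell/(2\alpha)$ and a point at distance at least $\ell/2$ from the center of this ball. It therefore contains a cone of volume $d^{-1}\tau_{d-1}\alpha^{1-d}(\ell/2)^d$. Since $\tau_d\leq2\tau_{d-1}$,
\[\int_{D\cap\Omega_3}R^{-d}\geq\frac{\tau_d}{2d}\,\alpha^{1-d}\paren{\frac\rho6}^d.\]
Summing over disjoint bodies and comparing with \eqref{eq:volume} proves (c).
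\end{proof}

\section{Separators for intersection graphs of fat shells}
\label{sec:upper}

The following definition lets us treat solid and hollow objects together.

\begin{definition}
An \emph{$\alpha$-fat shell} is a connected set $S\subset\R^d$ such that $\partial D\subseteq S\subseteq D$ for some $\alpha$-fat convex body $D$.
\end{definition}

Balls and spheres are 1-fat shells. For a graph $G=(V,E)$, put
\[\Phi(G)=\sum_{v\in V}\sqrt{L(\deg v)}\,(\deg v)^{\frac1{d-1}}.\]

\begin{theorem}
\label{thm:upper}
Let $G=(V,E)$ be the intersection graph of finitely many $\alpha$-fat shells in $\R^d$. Let $k\geq1$, and let $\mu$ be a probability measure on $V$ with $\mu(v)\leq1/k$ for all $v$. Then there is a set $X\subseteq V$ with
\[|X|=O\paren{\alpha^{1-\frac1d}\sqrt{L(k)}\,k^{\frac1d}\,\Phi(G)^{1-\frac1d}}\]
such that every component of $G-X$ has measure at most $1/k$.
\end{theorem}

To express this in terms of the number of edges, suppose that $G$ has $n$ vertices and $m>0$ edges, and put $a=m/n$. By concavity, $L(x)\leq L(a)x/a$ for $x\geq a$. So for $d\geq3$ and all $x\geq0$,
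\[\sqrt{L(x)}\,x^{\frac1{d-1}}\leq\sqrt{L(a)}\,a^{\frac1{d-1}}\paren{1+\frac xa}.\]
Summing over the degrees gives $\Phi(G)\leq3n\sqrt{L(a)}\,a^{1/(d-1)}$. This also holds for $d=2$, where $1\leq L\leq2$. Hence $\Phi(G)^{1-1/d}\leq3\sqrt{L(m/n)}\,m^{1/d}n^{1-2/d}$. Taking $\mu$ uniform, we obtain Theorem~\ref{thm:balanced} and the upper bound in Theorem~\ref{thm:main}.

The proof borrows two ideas from Fox and Tidor \cite{FT26}. Objects are sorted into two classes by comparing their size with the $(d-1)$-th root of their degree. The large ones are then controlled through the neighborhoods of a greedily chosen disjoint subfamily.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Write $S_v$ for the shell of $v$, $D_v$ for its convex hull, and $N[v]$ for the closed neighborhood of $v$. Put $\In(w)=\{v:S_v\subset\inter D_w\}$. We will use the following observation.
\begin{equation}
\label{eq:trap}
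\text{A connected subgraph of $G-N[w]$ that meets $\In(w)$ lies in $\In(w)$.}
\end{equation}
Indeed, the union of its shells is a connected set that avoids $\partial D_w$.

In Steps 1--4 we assume that $k\leq2^d$, and degrees always refer to the original graph $G$. With $C$ as in Proposition~\ref{prop:partition} and $\Phi=\Phi(G)$, set
\[\eps=\frac1{8k^2},\qquad A=dC^d\alpha^{d-1}\eps^{-2},\qquad \Sigma=A^{\frac1d}\Phi^{1-\frac1d},\qquad h=\frac\Sigma A.\]
Since $k\leq2^d$, we have $A^{1/d}=O(\alpha^{1-1/d})$ and $\ln(1/\eps)=O(L(k))$. So it is enough to find $X$ of size $O(\sqrt{L(k)}\,\Sigma)$.

Isolated vertices can be ignored, and at most $\Phi$ vertices are not isolated. If $\Phi\leq A$ then $\Phi\leq\Sigma$, and we can delete all of these. So assume that $\Phi>A$. Then $\Sigma\geq A$ and $\Phi h^{-1/(d-1)}=\Sigma$. From now on we consider only vertices of positive degree, so that $|N[v]|\leq2\deg v$.

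\step{1} Let $X_1$ be the set of vertices with $\mu(v)\geq\eps$. Then $|X_1|\leq1/\eps\leq\Sigma$.

\step{2} Say that $w$ is \emph{overloaded} in a vertex set $V'$ if $w\in V'$, $\deg w\leq h$, and $\mu(\In(w)\cap V')>1/k$. Start with $V'=V\setminus X_1$. As long as some vertex is overloaded in $V'$, choose such a vertex $w$ with $\vol D_w$ minimal. Add $N[w]$ to a set $X_2$, set aside $(\In(w)\cap V')\setminus N[w]$ as a \emph{piece}, and remove $\In(w)\cup N[w]$ from $V'$. When the process stops, the remaining set $V'$ is the last piece.

There are at most $k$ rounds, so $|X_2|\leq2hk\leq2\Sigma$. By \eqref{eq:trap}, no edge joins two pieces. By the minimal choice of $w$, no vertex is overloaded in its own piece. Translate the pieces far away from one another. This does not change the graph $G'=G-(X_1\cup X_2)$. With $\In$ now referring to the translated shells of $G'$, we have
\begin{equation}
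\label{eq:inside}
\mu(\In(w))\leq1/k\qquad\text{for every vertex $w$ of $G'$ with }\deg w\leq h.
\end{equation}
We may assume that $G'$ has measure greater than $1/k$, as otherwise we are done.

\step{3} Choose distinct points $p_v\in D_v$ for the vertices $v$ of $G'$, and give $p_v$ the mass $\mu(v)$. Let $\delta$ and $\cP$ be given by Proposition~\ref{prop:partition}, and put $\rho(v)=\diam_\delta D_v\leq1$. Order the vertices by decreasing $\rho(v)$, breaking ties by decreasing $\vol D_v$ and then arbitrarily. If $D_u\subset\inter D_v$, then $v$ comes before $u$.

Call $v$ \emph{large} if $\deg v\leq h\rho(v)^{d-1}$, and \emph{small} otherwise. For a small vertex $v$, let $U_v$ consist of $p_v$ and the points $p_u$ of all later neighbors $u$ of $v$. Then $|U_v|\leq 1+\deg v$ and $\diam_\delta U_v\leq3\rho(v)$. Let $X_3$ be the set of small vertices $v$ for which $\cP$ splits $U_v$. By Proposition~\ref{prop:partition}(b),
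\[\E|X_3|=O\paren{\sqrt{L(k)}\sum_v\sqrt{L(\deg v)}\paren{\frac{\deg v}h}^{\frac1{d-1}}}=O\big(\sqrt{L(k)}\,\Sigma\big).\]

\step{4} Go through the large vertices in order, and select $w$ whenever $D_w$ is disjoint from the bodies of all previously selected vertices. Let $W$ be the set of selected vertices. For $w\in W$, let $U_w$ consist of all points $p_u$ with $\delta(p_u,p_w)\leq3\rho(w)$. Let $X_4$ be the union of the sets $N[w]$ over those $w\in W$ for which $\cP$ splits $U_w$. As $L\leq d$, parts (b) and (c) of Proposition~\ref{prop:partition} give
\[\E|X_4|=O\paren{\sum_{w\in W}d\rho(w)\deg w}=O\paren{dh\sum_{w\in W}\rho(w)^d}=O(hA)=O(\Sigma).\]
By part (a) and Markov's inequality, with probability at least $3/4$ all parts of $\cP$ have measure at most $1/k$. Fix an outcome in which this holds and $|X_3|+|X_4|$ is at most twice its expectation.

\begin{claim}
Every component $\Gamma$ of $G'-(X_3\cup X_4)$ has measure at most $1/k$.
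\end{claim}

\begin{proof}
This is clear if the points $p_v$ with $v\in\Gamma$ all lie in one part. Otherwise $\Gamma$ has an edge $vu$, with $v$ before $u$, such that $p_v$ and $p_u$ lie in different parts. Since $v\notin X_3$, the vertex $v$ is large. So $D_v$ meets $D_w$ for some $w\in W$ that equals or precedes $v$. The chain of bodies $D_w,D_v,D_u$ shows that $p_v,p_u\in U_w$. Hence $N[w]\subseteq X_4$.

In particular $v\neq w$, and the boundaries of $D_v$ and $D_w$ are disjoint. These boundaries are connected and the bodies meet, so one body lies in the interior of the other. Since $w$ precedes $v$, we get $v\in\In(w)$. By \eqref{eq:trap}, $\Gamma\subseteq\In(w)$. As $w$ is large we have $\deg w\leq h$, and the claim follows from \eqref{eq:inside}.
\end{proof}

Thus $X=X_1\cup X_2\cup X_3\cup X_4$ proves the theorem when $k\leq2^d$.

\step{5} Suppose that $k>2^d$, so that $L(k)=d$. Put $\eta_j=\max\{2^{-dj},1/k\}$. We perform rounds $j=1,\ldots,\lceil d^{-1}\log_2k\rceil$. Before round $j$, every component has measure at most $\eta_{j-1}$. To each component $\Gamma$ with $\mu(\Gamma)>\eta_j$, apply the case already proved, with the normalized measure and with $\mu(\Gamma)/\eta_j\leq2^d$ in place of $k$. There are at most $2^{dj}$ such components and $\sum_\Gamma\Phi(\Gamma)\leq\Phi(G)$. By H\"older's inequality, round $j$ deletes $O(\alpha^{1-1/d}\sqrt d\,2^j\Phi(G)^{1-1/d})$ vertices. The sum of $2^j$ over all rounds is at most $4k^{1/d}$, which completes the proof.
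\end{proof}

\section{Robust isoperimetry on the sphere}
\label{sec:iso}

For the lower bound we work on the unit sphere $\Sph^d\subset\R^{d+1}$, with geodesic distance $\dist$ and uniform probability measure $\sigma$. From now on $B(x,t)$ denotes a closed cap, and $\omega(t)$ denotes its measure. On $[0,\pi]$ we have $\omega'(t)=b_d\sin^{d-1}t$, where $b_d=\Theta(\sqrt d)$ and $b_d\leq d/2$. Thus $\omega$ is log-concave, and it is convex on $[0,\pi/2]$. Since $\sin(at)\leq a\sin t$ when $a\geq1$ and $0\leq at\leq\pi$, we also have
\begin{equation}
\label{eq:caps}
\omega(at)\leq a^d\omega(t)\quad(a\geq1),\qquad (t/\pi)^d\leq\omega(t)\leq t^d\quad(0\leq t\leq\pi).
\end{equation}
We will use that $\cos\phi\geq e^{-\phi^2}$ for $|\phi|\leq1$. L\'evy's isoperimetric inequality (see \cite{Led01}) says that the $s$-neighborhood of a set of measure $\omega(t)>0$ has measure at least $\omega(t+s)$. It has the following standard consequence; compare \cite{Sch11}.

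\begin{lemma}
\label{lem:levy}
Let $0<\eps\leq5/6$ and $s>0$. If $G_1,\ldots,G_q\subset\Sph^d$ have measure at most $\eps$ and pairwise distances at least $s$, then
\[1-\sum_i\sigma(G_i)=\Omega\paren{\min\left\{1,\ s\sqrt{dL(1/\eps)}\,\eps^{-1/d}\right\}}.\]
\end{lemma}

\begin{proof}
We first check that whenever $0<\omega(t)\leq0.9$,
\begin{equation}
\label{eq:profile}
\omega'/\omega=\Omega\big(\sqrt{dL(1/\omega)}\,\omega^{-1/d}\big).
\end{equation}
For $t<\pi/2$ we have $\omega(t)\cos t\leq b_d\int_0^t\sin^{d-1}z\cos z\,\mathrm dz$, so $\omega'/\omega\geq d\cot t$. Together with \eqref{eq:caps}, this proves \eqref{eq:profile} for $t\leq\pi/4$. Next let $t=\pi/2-u$ with $0\leq u\leq\pi/4$. Then $\omega^{-1/d}\leq4$. Integrating $b_d\cos^{d-1}$ over $[u,u+1/(5\sqrt d)]$ gives $\omega=\Omega(e^{-2du^2})$, so $\sqrt{dL(1/\omega)}=O(\sqrt d+du)$. On the other hand $\omega'/\omega\geq du$, and $\omega'/\omega\geq2b_d$ by log-concavity. Finally, if $1/2\leq\omega(t)\leq0.9$, then $\omega'(t)=\omega'(\pi-t)\geq2b_d(1-\omega(t))=\Omega(\sqrt d)$. This proves \eqref{eq:profile}.

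Let $\zeta$ be the minimum in the statement. Integrate \eqref{eq:profile} over the range where $\omega\leq1.08\eps$. By L\'evy's inequality, the open $(s/2)$-neighborhood of $G_i$ then has measure at least $(1+\Omega(\zeta))\sigma(G_i)$. These neighborhoods are disjoint, and the lemma follows.
\end{proof}

A sparse graph sees only a few of the pairs of points at distance at most $r$. We therefore need a version of Lemma~\ref{lem:levy} in which some close pairs are allowed to join different sets. A \emph{random $r$-pair} is a pair $(x,y)$ with $x$ uniform in $\Sph^d$ and $y$ uniform in $B(x,r)$.

\begin{proposition}
\label{prop:robust}
Let $0<r\leq1/100$, $\Delta\geq1$, and $0<\eps\leq3/4$. Let $A_1,\ldots,A_q\subset\Sph^d$ be disjoint sets of measure at most $\eps$, and let $Z$ be the complement of their union. Let $\beta$ be the probability that a random $r$-pair lies in $\bigcup_{i\neq j}A_i\times A_j$. Then
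\[\sigma(Z)+\Delta\beta=\Omega\paren{\min\left\{1,\ r\sqrt{L(\Delta)L(1/\eps)}\,\eps^{-1/d}\right\}}.\]
\end{proposition}

\begin{proof}
Put $\eta=\sigma(Z)+\Delta\beta$ and $s=\frac r4\sqrt{L(\Delta)/d}\leq r/4$. We will find sets $G_i$ of measure at most $\eps/0.9$, at pairwise distances at least $s$, whose union has measure $1-O(\eta)$. The proposition then follows from Lemma~\ref{lem:levy}.

\step{1} We smooth the sets. Put $R=100r$, and define
\[u_i(x)=\frac{\sigma(A_i\cap B(x,R))}{\omega(R)},\qquad u=\max_iu_i.\]
Suppose that the center of a cap moves at unit speed in direction $e$. At the boundary point in direction $w$, the normal velocity is $\langle e,w\rangle$, whose absolute value has mean at most $1/\sqrt d$. By \eqref{eq:caps}, $\omega'(R)/\omega(R)\leq d/R$. Hence each $u_i$ is $(\sqrt d/R)$-Lipschitz.

A random $r$-pair has distance at least $r/2$ with probability at least $1/2$. So for some $r'\in[r/2,r]$, a uniform pair at distance exactly $r'$ lies in two different sets $A_i$ with probability at most $2\beta$. Any two points at distance at most $2R$ are joined by a chain of $O(1)$ steps of length exactly $r'$. Rotating this chain at random shows that a uniform pair at any given distance at most $2R$ lies in a common $A_i$ with probability $1-O(\eta)$. Apply this to two independent uniform points of $B(x,R)$, with $x$ uniform. We obtain $\int u\geq\int\sum_iu_i^2\geq1-O(\eta)$, and so
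\begin{equation}
\label{eq:pure}
\sigma(\{u<0.99\})=O(\eta).
\end{equation}

\step{2} Let $A_i'=\{u_i\geq0.6\}$. These sets are disjoint. Let $\beta'$ be the probability that a random $r$-pair lies in two different sets $A_i'$.

\begin{claim}
\label{claim:coupling}
$\beta'\leq20\beta$.
\end{claim}

\begin{proof}
Given a random $r$-pair $(x,y)$, let $\Pi$ be the plane spanned by $x$ and $y$. Let $T$ be the rotation of $\Pi$ taking $x$ to $y$, and let $E$ be the unit sphere of $\Pi^\perp$. Choose $x'$ uniformly in $B(x,R)$ and write $x'=p+\sqrt{1-\|p\|^2}\,a$ with $p\in\Pi$ and $a\in E$. Then $a$ is uniform in $E$ and independent of $p$. If $d\geq3$, choose $b\in E$ uniformly subject to $\|a-b\|=\|x-y\|$. If $d=2$, take $b=a$. In both cases $y'=Tp+\sqrt{1-\|p\|^2}\,b$ is uniform in $B(y,R)$. So if $(x,y)\in A_i'\times A_j'$, then $(x',y')\in A_i\times A_j$ with probability at least $0.2$.

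The law of $(x',y')$ is invariant under the orthogonal group, so it is determined by the law of $\|x'-y'\|$. If $d\geq3$, then $\|x'-y'\|=\|x-y\|$, and $(x',y')$ is itself a random $r$-pair. If $d=2$, then $\|x'-y'\|^2=\|p\|^2\|x-y\|^2$. Here $\|x-y\|^2$ is uniform on an interval starting at 0, and $\|p\|\in[\cos R,1]\subset[1/2,1]$ is independent of it. So the law of $(x',y')$ is at most 4 times that of a random $r$-pair. In either case $0.2\beta'\leq4\beta$.
\end{proof}

\step{3} Let $c>0$ be a small absolute constant, to be fixed in Step 4. Let $G_i$ be the set of points $x$ such that
\begin{enumerate}[(i)]
\item at least half of the geodesic segments of length $r$ starting at $x$ lie in $\{u_i\geq0.9\}$, and
\item $\sigma\big(B(x,r)\cap\bigcup_{j\neq i}A_j'\big)<c\,\omega(r)/\Delta$.
\end{enumerate}
We have $G_i\subseteq\{u_i\geq0.9\}$ and $\int u_i=\sigma(A_i)$, so $\sigma(G_i)\leq\eps/0.9$.

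Let $f=\min\{u,0.99\}$. Almost everywhere, $\|\nabla f\|\leq(\sqrt d/R)\mathbf 1_{\{u<0.99\}}$. Let $\gamma\colon[0,r]\to\Sph^d$ be a unit-speed geodesic with uniform starting point and direction. At each time its position and direction are again uniform, so by \eqref{eq:pure},
\[\E\int_0^r|(f\circ\gamma)'|\leq\frac r{\sqrt d}\int\|\nabla f\|\,\mathrm d\sigma=O(\eta).\]
Hence with probability $1-O(\eta)$ we have $u(\gamma(0))\geq0.99$ and $u\geq0.9$ all along $\gamma$. In that event $\gamma$ lies in just one of the disjoint closed sets $\{u_i\geq0.9\}$. By Markov's inequality, all points outside a set of measure $O(\eta)$ satisfy (i) for some $i$. By Claim~\ref{claim:coupling}, those that then violate (ii) have measure at most $\Delta\beta'/c=O(\eta)$. Thus $\sum_i\sigma(G_i)\geq1-O(\eta)$.

\step{4} It remains to show that the sets $G_i$ are far apart. Suppose that $x\in G_i$ and $y\in G_j$, where $i\neq j$ and $s'=\dist(x,y)\leq s$. Define $\Pi$ and $E$ as in the proof of Claim~\ref{claim:coupling}. Let $e_x,e_y\in\Pi$ be the unit tangent vectors at $x$ and $y$ of the geodesic from $x$ to $y$. A uniform direction at $y$ has the form $e_y\sin\phi+a\cos\phi$. Here $a$ is uniform in $E$, and $\phi\in[-\pi/2,\pi/2]$ is independent of $a$ with density $b_{d-1}\cos^{d-2}\phi$. The same holds at $x$.

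For $a\in E$, let $\gamma_a(\tau)=y\cos\tau+a\sin\tau$ for $0\leq\tau\leq r$. Let $E_0$ be the set of $a$ such that $u_j\geq0.8$ along $\gamma_a$. Since $\E\sin^2\phi=1/d$, we have $|\phi|\leq\pi/\sqrt d$ with probability at least $3/4$. In that case the segment from $y$ in direction $e_y\sin\phi+a\cos\phi$ stays within $\pi r/\sqrt d$ of $\gamma_a$ at every time. Over this distance $u_j$ changes by at most $\pi/100$. So condition (i) at $y$ implies that $E_0$ makes up at least a quarter of $E$.

Fix $t\in[r/2,r]$. There is $\tau\in[0,r]$ with $\cos\tau\cos s'=\cos t$. For every $a\in E$, the point $\gamma_a(\tau)$ lies at distance $t$ from $x$ in the direction $e_x\sin\phi_t+a\cos\phi_t$, where $\phi_t\in[0,\pi/2]$ satisfies
\[\sin\phi_t=\frac{\tan s'}{\tan t}\leq\frac{s'}t\leq\frac{2s}r\leq\frac12.\]
Replacing $\phi_t$ by any $\phi\in[\phi_t-1/\sqrt d,\phi_t]$ moves this point by at most $r/\sqrt d$. If $a\in E_0$, the new point therefore lies in $A_j'$. All these $\phi$ satisfy $|\phi|\leq1$ and
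\[d\phi^2\leq1+d\paren{\frac{\pi s}r}^2=1+\frac{\pi^2}{16}L(\Delta)\leq1+\ln(2+\Delta).\]
So their density is $\Omega(\sqrt d/\Delta)$. It follows that $A_j'$ contains an $\Omega(1/\Delta)$ fraction of the points at distance $t$ from $x$. The radii $t\in[r/2,r]$ account for at least half of $B(x,r)$. This contradicts (ii) at $x$ once $c$ is small enough.
\end{proof}

\section{Intersection graphs of spheres with no small separators}
\label{sec:lower}

Geometric graphs on $\Sph^d$ were used by Kwok, Lau, and Tung \cite{KLT22} to show that their Cheeger inequality is tight. The grid-like examples of \cite{FT26} are sharp for fixed $d$, and those of \cite{SS26} are sharp when the average degree is sufficiently large. We need examples of every average degree, however small compared with $d$.

We start from a sparse random geometric graph and add bounded-degree expanders inside the cells of a partition of $\Sph^d$. The expanders force a separator to treat each cell almost as a unit. Their edges are then realized by chains of boundedly many small spheres.

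\begin{proposition}
\label{prop:construction}
There is an absolute constant $C_0\geq1$ such that the following holds for every integer $N\geq1$ and real $\Delta\geq1$. There is an intersection graph $G$ of distinct spheres in $\R^d$ with at most $C_0\Delta N$ edges, whose vertices are partitioned into $N'\in[N,1.01N]$ connected \emph{blocks} of size at most $C_0$. Moreover, if $G^*$ is obtained by contracting the blocks and $0<\eps\leq0.7$, then every $\eps$-balanced separator of $G^*$ has size
\[\Omega\paren{N\min\left\{1,\ \sqrt{L(\Delta)L(1/\eps)}\paren{\frac\Delta{\eps N}}^{1/d}\right\}}.\]
\end{proposition}

We use two standard probabilistic tools. The first is McDiarmid's inequality \cite{McD89}: if a function of $p$ independent variables changes by at most 1 when one variable changes, then it falls more than $t$ below its mean with probability at most $e^{-2t^2/p}$. The second is the following form of the Lov\'asz local lemma.

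\begin{lemma}[{see \cite[Theorems 1.1 and 2.1]{HSS11}}]
\label{lem:lll}
Let $\cE_1,\ldots,\cE_p$ be events determined by independent random variables. For an event $\cE$ determined by some of these variables, write $j\sim\cE$ if $\cE_j$ and $\cE$ share a variable. Suppose that there are $z_j\in(0,1)$ with $\Pr[\cE_i]\leq z_i\prod_{j\sim\cE_i}(1-z_j)$ for all $i$. Then with positive probability no $\cE_i$ occurs. Conditioned on this, every event $\cE$ has probability at most $\Pr[\cE]\prod_{j\sim\cE}(1-z_j)^{-1}$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:construction}]
We construct spheres in $\Sph^d$, that is, boundaries of caps. Stereographic projection from a point on none of them carries them to spheres in $\R^d$ with the same intersection graph.

\step{1} We define the cells and two graphs. Let $K$ be a sufficiently large absolute constant. Let $r$ be the largest number in $(0,\pi/K]$ with $N\omega(r)\leq\Delta$. Put $\theta=Kr$ and $M=N\omega(\theta)$. Choose a maximal set of \emph{centers} in $\Sph^d$ with pairwise distances greater than $2\theta$, and partition $\Sph^d$ into their Voronoi cells. Each cell contains the cap of radius $\theta$ about its center and lies in the cap of radius $2\theta$. By \eqref{eq:caps}, a cap of radius $j\theta$ contains at most $(j+1)^d$ centers. Call two distinct cells \emph{neighbors} if their centers are within $5\theta$. Each cell has fewer than $\Lambda=6^d$ neighbors.

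If $\theta=\pi$, there is only one cell and $M=N$. Otherwise \eqref{eq:caps} gives
\begin{equation}
\label{eq:parameters}
N\omega(r)=\Delta,\qquad r\geq(\Delta/N)^{1/d},\qquad M\geq N(Kr/\pi)^d\geq(K/\pi)^d.
\end{equation}
For each cell $Q$ take a set $I_Q$ of $\lceil N\sigma(Q)\rceil$ indices, and let $I$ be the disjoint union of these sets. In both cases,
\[M\leq|I_Q|\leq3^dM,\qquad N\sigma(Q)\leq|I_Q|\leq1.01N\sigma(Q).\]
For $i\in I_Q$, choose $x_i$ uniformly in $Q$, all choices being independent. The sum of the laws of the $x_i$ lies between $N\sigma$ and $1.01N\sigma$. Let $H$ be the graph on $I$ in which $i$ and $j$ are adjacent when $\dist(x_i,x_j)\leq r$.

We also fix a deterministic graph $J$ on $I$ with maximum degree $O(1)$. On each $I_Q$ place a bounded-degree expander, so that each $A\subset I_Q$ with $|A|\leq|I_Q|/2$ has $\Omega(|A|)$ neighbors in $I_Q\setminus A$. For each pair of neighboring cells $Q,Q'$, add a matching of $g=\lfloor M/\Lambda\rfloor$ edges between $I_Q$ and $I_{Q'}$. Choose all these matchings to be vertex-disjoint.

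\step{2} We define the spheres. For each $i\in I$ take the \emph{main sphere} of radius $r/2$ about $x_i$. The intersection graph of the main spheres is $H$. Put $\ell=\lceil10^4K\rceil$ and $\rho=9\theta/\ell<r/1000$. For each edge $ij$ of $J$, the shortest geodesic from $x_i$ to $x_j$ is almost surely unique and has length at most $9\theta$. If $ij$ is not an edge of $H$, divide this geodesic into $\ell$ equal arcs and place a \emph{small sphere} of radius $\rho$ about each of the $\ell-1$ interior division points. Almost surely all our spheres are distinct.

Consecutive small spheres meet. The first lies inside the main sphere of $i$, the last lies inside that of $j$, and these two main spheres bound disjoint caps. So the chain meets both main spheres. Assign each chain to one of its two endpoints, and let block $i$ consist of the main sphere of $i$ and the chains assigned to $i$. The blocks are connected and have size $O(1)$, and $G^*$ contains $H\cup J$ as a spanning subgraph.

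\begin{claim}
\label{claim:edges}
The expected number of edges of $G$ is $O(\Delta N)$.
\end{claim}

\begin{proof}
There are $O(N)$ potential spheres. Fix one of them, and condition on the one or two points $x_i$ that determine its center $z$. Only $O(1)$ other potential spheres depend on any of these points. Among the rest, the expected number of main spheres that it meets is at most $1.01N\omega(r)=O(\Delta)$.

It remains to count the small spheres that it meets, in the case that it is itself small. Consider a potential small sphere with center $z'$ on an edge $i'j'$ of $J$ that shares no endpoint with the edge of $z$. Name the endpoints so that $z'$ lies a fraction $\lambda\geq1/2$ of the way from $x_{j'}$ to $x_{i'}$. If $\dist(z,z')\leq2\rho$, then the center of the cell of $i'$ is within $9\theta$ of $z$. So there are $O(30^dM)$ candidates for this sphere.

Fix a candidate and condition also on $x_{j'}$. In polar coordinates about $x_{j'}$, the point $x_{i'}$ is the image of $z'$ under the map $(t,w)\mapsto(\min\{t/\lambda,\pi\},w)$. This map is 2-Lipschitz, because $\sin(t/\lambda)\leq(\sin t)/\lambda$ for $t\leq\lambda\pi$. Hence $\dist(z,z')\leq2\rho$ forces $x_{i'}$ into a given cap of radius $4\rho$, which has probability at most $\omega(4\rho)/\omega(\theta)$. The claim follows since
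\[30^dM\,\frac{\omega(4\rho)}{\omega(\theta)}\leq N(120\rho)^d\leq N(r/\pi)^d\leq N\omega(r)\leq\Delta.\qedhere\]
\end{proof}

\step{3} We fix the points. Let $F$ be a set of pairs of neighboring cells, viewed as the edge set of a graph on the cells. An edge on $I$ has \emph{type in $F$} if it joins $I_Q$ to $I_{Q'}$ for some $QQ'\in F$. Let $\nu(F)$ be the maximum size of a matching formed by edges of $H$ with type in $F$, and let $\bar\nu(F)=\E\nu(F)$.

\begin{claim}
\label{claim:lll}
There is an outcome in which $G$ has $O(\Delta N)$ edges and $\nu(F)\geq\bar\nu(F)-g|F|$ for all $F$.
\end{claim}

\begin{proof}
If there is only one cell, this follows from Claim~\ref{claim:edges}. So assume \eqref{eq:parameters}, which gives $g\geq M/(2\Lambda)$. Both sides of the required inequality are additive over the connected components of $F$. It is therefore enough to treat nonempty connected $F$. For such $F$, let $\cE_F$ be the event that the inequality fails.

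The variable $\nu(F)$ depends only on the points in the at most $2|F|$ cells that $F$ touches, and moving one point changes it by at most 1. By McDiarmid's inequality and \eqref{eq:parameters},
\[\Pr[\cE_F]\leq\exp\paren{-\frac{g^2|F|}{3^dM}}\leq\exp\paren{-\frac{M|F|}{4\cdot108^d}}\leq\Lambda^{-10|F|},\]
provided that the absolute constant $K$ is large enough.

Put $z_F=\Lambda^{-5|F|}$. A connected graph with $b$ edges is traversed by a walk of length $2b$ from any of its vertices. So at most $\Lambda^{2b}$ connected sets $F$ of size $b$ touch a given cell. The sum of $z_F$ over the sets touching a given cell is thus at most $1/2$, and the product of $1-z_F$ over them is at least $1/2$. Since $\Lambda^{-10|F|}\leq z_F2^{-2|F|}$, Lemma~\ref{lem:lll} applies. Whether two given potential spheres are present and meet depends on points from at most four cells. So conditioning on avoiding every $\cE_F$ multiplies the expected number of edges by at most 16.
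\end{proof}

Fix such an outcome. The numbers $\bar\nu(F)$ still denote expectations under the original distribution.

\step{4} Let $Y\subseteq I$ be an $\eps$-balanced separator of $G^*$, and hence of $H\cup J$. For each cell $Q$, let $\Gamma_Q$ be the vertex set of a largest component of $J[I_Q]-Y$, or the empty set if $I_Q\subseteq Y$. Then
\[|I_Q\setminus\Gamma_Q|=O(|Y\cap I_Q|).\]
If $|\Gamma_Q|>|I_Q|/2$, this follows by applying expansion to the union of the other components. Otherwise, either $Y$ contains half of $I_Q$, or some union of components has size between $|I_Q|/4$ and $|I_Q|/2$. In both of these cases $|Y\cap I_Q|=\Omega(|I_Q|)$.

Call $Q$ \emph{live} if $|\Gamma_Q|\geq0.99|I_Q|$. Let $Y'$ be the complement in $I$ of the union of the sets $\Gamma_Q$ over all live cells. Then $|Y'|=O(|Y|)$, so it suffices to bound $|Y'|$ from below. If there is only one cell, then it is not live because $\eps\leq0.7$. In that case $|Y'|\geq N$ and we are done. So assume \eqref{eq:parameters}.

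Label each live cell $Q$ by the component of $(H\cup J)-Y$ that contains $\Gamma_Q$. Let $A_1,\ldots,A_q$ be the unions of the live cells with a common label, and let $Z_0$ be the union of the other cells. Then
\begin{equation}
\label{eq:dead}
\sigma(A_a)\leq\frac{\eps|I|}{0.99N}\leq1.03\eps<\frac34\quad(1\leq a\leq q),\qquad N\sigma(Z_0)\leq|Y'|.
\end{equation}
Let $F$ be the set of pairs of neighboring live cells with different labels. Every edge of $H\cup J$ with type in $F$ has an endpoint in $Y'$. Thus $|Y'|\geq\nu(F)$, and the matchings in $J$ give $|Y'|\geq g|F|$. By Claim~\ref{claim:lll},
\begin{equation}
\label{eq:cover}
2|Y'|\geq\bar\nu(F).
\end{equation}

\begin{claim}
\label{claim:matching}
There is a set $Z_1\subseteq\Sph^d$ such that $\bar\nu(F)=\Omega(N(\sigma(Z_1)+\Delta\beta))$, where $\beta$ is the probability that a random $r$-pair lies in two different sets $A_a\setminus Z_1$.
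\end{claim}

\begin{proof}
Let $W$ be the set of pairs $(x,y)$ at distance at most $r$ that lie in two different sets $A_a$. The cells of such a pair are neighbors, so they form an element of $F$. Consider symmetric measurable functions $\kappa$ with $0\leq\kappa\leq\mathbf 1_W$ whose \emph{load} $N\int\kappa(x,y)\,\mathrm d\sigma(y)$ is at most $1/8$ at almost every $x$. They form a closed, bounded, convex subset of $L^2(\sigma\times\sigma)$. By weak compactness, one of them maximizes $\kappa_*=N^2\iint\kappa$.

Let $Z_1$ be the set of points whose load equals $1/8$. Then $\kappa=1$ at almost every pair of $W$ with neither point in $Z_1$. Otherwise, for some $\zeta>0$, there would be a symmetric subset of $W$ of positive measure on which $\kappa\leq1-\zeta$ and both loads are at most $1/8-\zeta$. We could then increase $\kappa$ by $\zeta/N$ on this subset. Consequently
\[\kappa_*\geq N\sigma(Z_1)/8\qquad\text{and}\qquad\kappa_*\geq N^2\omega(r)\beta=N\Delta\beta.\]

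Now take a fresh sample of the points $x_i$, and mark each pair $ij$ independently with probability $\kappa(x_i,x_j)$. Every marked pair is an edge, with type in $F$, of the graph $H$ for this sample. Since $\kappa$ vanishes on $Q\times Q$ for each cell $Q$, the expected number of marked pairs is at least $\kappa_*/2$. Given $x_i$, $x_j$, and that $ij$ is marked, the expected number of other marked pairs containing $i$ or $j$ is at most $2\cdot1.01/8<1/2$. The marked pairs that meet no other marked pair form a matching. Hence $\bar\nu(F)\geq\kappa_*/4$.
\end{proof}

By \eqref{eq:dead}, \eqref{eq:cover}, and Claim~\ref{claim:matching}, we have $|Y'|=\Omega(N(\sigma(Z_0\cup Z_1)+\Delta\beta))$. Apply Proposition~\ref{prop:robust} to the sets $A_a\setminus Z_1$, with $1.03\eps$ in place of $\eps$. Since $r\geq(\Delta/N)^{1/d}$, this gives the required bound.
\end{proof}

It remains to adjust the numbers of vertices and edges.

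\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound was proved in Section~\ref{sec:upper}, the bound $n$ being trivial. For the lower bound, first suppose that $n<200C_0$. A path on $n$ vertices is an intersection graph of spheres and needs a nonempty separator, which suffices.

Otherwise apply Proposition~\ref{prop:construction} with $N=\lfloor n/(200C_0)\rfloor$ and $\Delta=m/n$. Put $b=\lfloor0.99n/N'\rfloor$. Then $b\geq C_0$ and $0.98n\leq bN'\leq0.99n$. Enlarge every block to exactly $b$ vertices by adding pendant vertices. Each of them is a tiny sphere centered at a point that lies on one sphere of the block and on no other sphere. Finally add isolated spheres until there are $n$ in total. The resulting graph has at most $C_0\Delta N+0.99n\leq m$ edges.

Let $X$ be a $(1/k)$-balanced separator of this graph, and let $Y$ be the set of blocks that meet $X$. Every component of $G^*-Y$ has at most $n/(kb)\leq N'/(0.98k)$ vertices. So $Y$ is an $\eps$-balanced separator of $G^*$ with $\eps=1/(0.98k)<0.7$. Since $N=\Theta(n)$, Proposition~\ref{prop:construction} gives
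\[|X|\geq|Y|=\Omega\paren{n\min\left\{1,\ \sqrt{L(m/n)L(k)}\paren{\frac{km}{n^2}}^{1/d}\right\}}.\qedhere\]
\end{proof}

\end{document}
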